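# Reactor Antineutrino Oscillations at the Center of the Korean Reactor Fleet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the precision of any reactor measurement of $\Delta m^2_{21}$ is bounded by the product of thermal power, target size and running time, whatever the baselines. A single long baseline retains half of the information that this bound allows, so what matters is how much power lies at a common distance. All four nuclear sites of South Korea, 91 GW in total, are 154 to 163 km from one point. We estimate that a JUNO-like detector placed there, and calibrated on the beta endpoints of spent fuel, can measure $\Delta m^2_{21}$ to 0.20% with six years of data. JUNO has reached 1.1%, and projects 0.32% after six years and 0.23% after twenty.

---

Neutrino oscillations have become a precision subject, and the solar parameters have improved fastest. With 207 days of data, JUNO finds $\Delta m^2_{21}=(7.388\pm0.078)\times10^{-5}$ eV² and $\sin^2\theta_{12}=0.3036\pm0.0064$ [1].

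Reactors a few hundred kilometers away provide an independent handle on $\Delta m^2_{21}$. Their use with gadolinium-loaded water was proposed by Choubey and Petcov [2] and extended to larger detectors by Petcov and Schwetz [3]. De Gouvêa and Martinez-Soler [4] worked out the reach of Super-Kamiokande (SK) for the post-2011 reactor fleet. They also projected one-year precisions of 2% for Hyper-Kamiokande and 0.9% for a 187 kton tank in Korea. SK has since observed the signal and measured $\Delta m^2_{21}$ to 6% [5], while SNO+ has reached 3% [6].

The best projection that we know of is JUNO's: 0.32% after six years, of which 0.16% is statistical, and 0.23% after twenty [7]. It is limited mainly by geoneutrinos and long-lived fission products. These populate the low-energy side of JUNO's single oscillation minimum.

In this note, we describe how to go beyond that projection with a detector of the same size. We derive a limit that applies to all reactor experiments, identify a site that makes good use of it, and give an absolute energy calibration suited to that site. The limit is a theorem. The 0.20% is a forecast under the assumptions listed below, and it requires a new detector. Nothing is simulated: every number follows from the formulas and tables given here.

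Let $x=\ln\Delta m^2_{21}$ and $\varphi=\Delta m^2_{21}L/2E$. In vacuum the survival probability is $P=|\mathcal A|^2$, with

$$\mathcal A=|U_{e1}|^2+|U_{e2}|^2e^{-i\varphi}+|U_{e3}|^2e^{-i\Delta m^2_{31}L/2E}.$$

Since $|\partial_xP|\le2|\mathcal A||\partial_x\mathcal A|$ and $|\partial_x\mathcal A|=|U_{e2}|^2\varphi$,

$$\frac{(\partial_xP)^2}{P}\le4|U_{e2}|^4\varphi^2. \tag{1}$$

Let $n_i(E)$ be the unoscillated spectrum of selected events from reactor $i$. The expected count in bin $b$ is

$$\mu_b=\beta_b+\sum_i\int dE\,M_{bi}\,n_iP_i .$$

Here $\beta_b\ge0$ is a background, and $M_{bi}(E)\ge0$ is any detector response with $\sum_bM_{bi}\le1$. The Cauchy–Schwarz inequality gives

$$(\partial_x\mu_b)^2\le\mu_b\sum_i\int dE\,M_{bi}\,n_i\frac{(\partial_xP_i)^2}{P_i}.$$

Dividing by $\mu_b$, summing over bins and using Eq. (1), we find that the Fisher information obeys

$$I=\sum_b\frac{(\partial_x\mu_b)^2}{\mu_b}\le|U_{e2}|^4(\Delta m^2_{21})^2\sum_iL_i^2\int\frac{n_i(E)}{E^2}\,dE. \tag{2}$$

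Because $n_i\propto W_i/L_i^2$, where $W_i$ is the thermal power, **the baselines cancel**. The constant cannot be lowered, since for $\theta_{13}=0$ Eq. (1) is an equality at $\cos\varphi=-\tan^2\theta_{12}$. Bounds based on the quantum Fisher information [8] have $|U_{e2}|^2(1-|U_{e2}|^2)$ in place of $|U_{e2}|^4$, which is 2.4 times larger. The competition between the $1/L^2$ flux and the growing phase was discussed in Ref. [9].

For numerical work we use the normalized inverse-beta-decay spectrum

$$f(E)=\frac{E_ep_e}{2.635}\,e^{-0.18E-0.092E^2},\qquad E_e=E-1.293, \tag{3}$$

with energies in MeV. It approximates the parametrization of Ref. [10] for a standard fuel mix, and has $\langle E^{-2}\rangle=0.075$. We take $3.04\times10^{19}$ fissions per second per GW and $5.9\times10^{-43}$ cm² per fission. This gives $4.5\times10^6$ events per year, per GW and per $10^{33}$ protons at 1 km.

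With $\sin^2\theta_{13}=0.022$ and the values of Ref. [1], the Cramér–Rao inequality and Eq. (2) imply, for any unbiased estimator,

$$\frac{\sigma(\Delta m^2_{21})}{\Delta m^2_{21}}\ge1.55\%\left[\epsilon\,\frac{W}{\rm GW}\,\frac{N_p}{10^{33}}\,\frac{T}{\rm yr}\right]^{-1/2}. \tag{4}$$

Here $\epsilon$ is the efficiency, $N_p$ the number of protons, and $W$ the mean power of the reactors whose oscillations are resolved. The remaining reactors count as background. For JUNO's eight nearby cores and six years, the right-hand side is 0.12%.

Distance costs little. Once the $\Delta m^2_{31}$ terms average out, $P=A+B\cos\varphi$, with $A=0.552$ and $B=0.405$. If many periods are resolved and there is no background, $(\partial_\varphi P)^2/P$ may be replaced by its mean,

$$\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\frac{B^2\sin^2\varphi}{A+B\cos\varphi}=A-\sqrt{A^2-B^2}=0.177.$$

This is half of $4|U_{e2}|^4=0.354$, and exactly half when $\theta_{13}=0$.

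Two other things are expensive. One is a high threshold: a cut at $E=4.5$ MeV, typical of water, removes five sixths of the right-hand side of Eq. (2). The other is a spread in baselines. A relative spread $\delta$ damps the oscillation by about $e^{-\varphi^2\delta^2/2}$, and $\delta$ is of order 10% at Kamioka. We therefore want a scintillator detector that is equidistant from as much power as possible. JUNO was sited in this way with respect to two plants.

In South Korea, the same can be done with the whole national fleet. Table I lists the distances from the point 36.25°N, 127.90°E. The flux-weighted baseline is 161 km, with an rms spread of only 1.8%. The Korean sites considered for this measurement in Refs. [4, 11] are much closer to some plants than to others.

**Table I.** The 26 operable reactors and the four under construction [11, 12]. Distances are for a spherical Earth.

| Site | °N | °E | $W$ (GW) | $L$ (km) | Share of flux |
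|---|---|---|---|---|---|
| Kori and Saeul | 35.32 | 129.30 | 29.3 | 163.2 | 0.315 |
| Wolsong | 35.71 | 129.48 | 11.8 | 154.3 | 0.142 |
| Hanul | 37.09 | 129.38 | 32.8 | 161.7 | 0.360 |
| Hanbit | 35.41 | 126.42 | 16.9 | 162.9 | 0.183 |

We adopt JUNO's design values $N_p=1.44\times10^{33}$ and $\epsilon=0.822$, and its overburden [7]. We assume a load factor of 85% and that pending license extensions are granted. With $\sum_iW_i/L_i^2=3.49\times10^{-3}$ GW/km², six years yield $N_0=9.5\times10^4$ unoscillated events.

Baseline spread and energy resolution together smear the phase by about 2.5%. We use 3%, so the damping factor is $D=e^{-(0.03\varphi)^2/2}$.

The phase is $\varphi=30.15\ {\rm MeV}/E$, so the spectrum spans two full periods. We sample it at $\varphi_k=k\pi/4$, that is, at $E_k=38.4\ {\rm MeV}/k$. Row $k$ of Table II extends from $k-\frac12$ to $k+\frac12$. The unoscillated count, the reactor count and its derivative with respect to $x$ are

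$$U_k=N_0f(E_k)\frac{E_k}{k},\qquad R_k=U_k\,(1.2A+BD\cos\varphi_k),\qquad S_k=-U_kBD\,\varphi_k\sin\varphi_k. \tag{5}$$

The derivative of $D$ is negligible. We include the following backgrounds, with local rates based on Ref. [7].

- **Foreign reactors.** The nearest plant is Genkai, at 350 km. A rough sum over foreign plants gives 15% of the Korean flux. We take 20%, which explains the factor 1.2 in Eq. (5). Their oscillations are at least twice as fast as the signal, and we average them.
- **Geoneutrinos**, $G_k$, at 1.2 per day. The $^{214}$Bi component above 2.33 MeV, about 42% of the total, is spread evenly up to 3.27 MeV. The rest falls in the last row.
- **Accidental coincidences**, at 0.8 per day. These are measured in situ, and we represent them by $\frac23G_k$.
- **$^9$Li, $^8$He, fast neutrons, atmospheric neutrinos and $(\alpha,n)$ reactions**, $C_k$, at 1.1 per day in total. We overestimate them with a flat 400 events per MeV in six years.

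The expected count is then $\mu_k=R_k+\frac53G_k+C_k$.

**Table II.** Six-year counts and analysis weights $w_k$. Energies are in MeV. $E_k^-$ is the lower edge of a row, $\Lambda_k$ is the reactor plus geoneutrino density there (per MeV), and $K_k$ (per MeV) is defined in Eq. (7). The last row merges everything below 2.33 MeV.

| $k$ | $E_k$ | $U_k$ | $R_k$ | $G_k$ | $C_k$ | $S_k$ | $w_k$ | $E_k^-$ | $\Lambda_k$ | $K_k$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 5 | 7.68 | 2490 | 940 | 0 | 610 | 2770 | 0 | 6.98 | 1900 | −0.003 |
| 6 | 6.40 | 7280 | 4820 | 0 | 430 | 13750 | 4 | 5.91 | 8670 | −0.003 |
| 7 | 5.49 | 11520 | 10890 | 0 | 310 | 17890 | 5 | 5.12 | 19240 | 0.026 |
| 8 | 4.80 | 13320 | 14120 | 0 | 240 | 0 | 1 | 4.52 | 25840 | 0.060 |
| 9 | 4.27 | 12940 | 12200 | 0 | 190 | −25600 | −6 | 4.04 | 23410 | 0.086 |
| 10 | 3.84 | 11350 | 7520 | 0 | 150 | −35100 | −17 | 3.66 | 15240 | 0.036 |
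| 11 | 3.49 | 9350 | 3610 | 0 | 130 | −22340 | −24 | 3.34 | 8680 | −0.084 |
| 12 | 3.20 | 7380 | 2020 | 230 | 110 | 0 | 5 | 3.07 | 9200 | −0.101 |
| 13 | 2.95 | 5660 | 2200 | 270 | 90 | 15790 | 38 | 2.84 | 13190 | 0.018 |
| 14 | 2.74 | 4240 | 2810 | 230 | 80 | 17890 | 34 | 2.65 | 17320 | 0.098 |
| 15 | 2.56 | 3120 | 2910 | 200 | 70 | 9880 | 17 | 2.48 | 17980 | 0.108 |
| 16 | 2.40 | 2250 | 2340 | 180 | 60 | 0 | −1 | 2.33 | 14700 | 0.064 |
| 17–21 | 2.18 | 3880 | 2630 | 1530 | 210 | −13260 | −14 | | | |

We analyze the observed counts $N_k$ with the explicit estimator

$$\delta\hat x=\frac1Z\sum_kw_k(N_k-\mu_k),\qquad Z=\sum_kw_kS_k=2.993\times10^6. \tag{6}$$

It is unbiased to first order for any choice of weights. Linearization is safe, because Ref. [1] already fixes the phases to about 0.15 rad. The variance is $\sum_k w_k^2\mu_k/Z^2$, and a modeling error $\delta\mu_k$ shifts the result by $\sum_kw_k\delta\mu_k/Z$. By the Gauss–Markov theorem, a fit with Gaussian pulls can only do better.

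The long baseline pays off because $S_k$ changes sign three times, once inside the geoneutrino window. The weights can follow $S_k$ while nearly canceling smooth components:

$$\sum_k w_kR_k=-280,\qquad\sum_k w_kU_k=-2340,\qquad\sum_k w_kG_k=22450-21420=1030.$$

The two terms in the last sum come from above and below 2.33 MeV. Any change in the normalization, the mixing angles or the foreign flux is a combination of $R_k$ and $U_k$, so it has almost no effect.

The remaining uncertainties, collected in Table III, are modeled as follows.

- The reference spectrum has an error of 0.5% per row and a tilt of 1% per MeV.
- Spent fuel and non-equilibrium corrections have a relative error $0.01\,(3.5-E)$ below 3.5 MeV. This is 0.2% of the total flux, as in Ref. [7].
- Matter adds $\sqrt2G_FN_eL\cos2\theta_{12}\cos^2\theta_{13}=0.032$ to the phase, for a density of 2.7 g/cm³. This belongs in the prediction, and a 6% density error leaves $\delta\varphi=0.002$.
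- We allow 0.01% for the mean baseline, which requires locating the cores to about 10 m.

The price of a long baseline is sensitivity to the energy scale. An error $\delta E$ moves $\Lambda_k\,\delta E$ events across the lower edge of row $k$, so

$$\delta\hat x=\sum_kK_k\,\delta E(E_k^-),\qquad K_k=\frac{\Lambda_k(w_k-w_{k+1})}{Z}. \tag{7}$$

A relative error $\alpha$ in the prompt energy $E-0.78$ MeV gives $\delta\hat x=0.74\,\alpha$. JUNO currently controls its scale to 0.5% and its non-linearity to 0.6% [1], which would not suffice. However, $K_k$ is concentrated between 2.3 and 4.5 MeV, where absolute antineutrino energy standards exist.

The Coulomb attraction of the emitted electron makes the antineutrino spectrum of a heavy beta emitter end in a step. Such steps are familiar from reactor spectra [13], and fission products and spent fuel have been studied as antineutrino sources [14, 15]. We propose to use the steps as calibration lines.

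Above the inverse-beta-decay threshold, spent fuel is dominated by $^{90}$Y, $^{144}$Pr and $^{106}$Rh. Their endpoints are $Q=2.28$, 3.00 and 3.545 MeV, known to 1.6, 2.4 and 5.3 keV or better [16]. The ground-state branching fractions are 100%, 98% and 79%.

To size the source, we approximate the Fermi function by $F\propto E_\beta/p_\beta$. Each branch then has the shape $E^2E_\beta^2$, with $E_\beta=Q+m_e-E$. For $^{90}$Y there is an extra factor $E^2+p_\beta^2$. The integrals of these shapes are 22.4, 17.3 and 36.0 in MeV units.

After three years of cooling, each of the three activities is about $3\times10^{15}$ Bq per ton. A ten-ton cask thus gives $10^{24}$ decays of each isotope in a year. We place it 30 m from the center of the detector and use $\sigma=9.52\times10^{-44}E_ep_e$ cm². The detected spectrum $\lambda(E)$ then has steps of height

$$J=(2.6,\ 3.7,\ 3.5)\times10^5\ \text{events/MeV}.$$

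A step can be located by counting. With $a=0.12$ MeV, form

$$Y=N(Q-a,Q+a)-N(Q-2a,Q-a)-N(Q+a,Q+2a),$$

where $N(E_1,E_2)$ is the number of events between the two energies. Shifting the spectrum by $\delta E$ changes $Y$ by

$$\delta E\,\Big\{\big[2\lambda(Q-a)-\lambda(Q-2a)\big]-\big[2\lambda(Q+a)-\lambda(Q+2a)\big]\Big\}\simeq J\,\delta E,$$

since the two brackets are the linear extrapolations of $\lambda$ to $Q$ from either side. Symmetric smearing of a flat step does not change $Y$.

The variance of $Y$ is the number of events in the three windows, which is $(4.1,\,4.0,\,1.1)\times10^5$. The statistical errors on $\delta E$ are therefore 2.5, 1.7 and 0.9 keV. Reweighting the events to uniform illumination costs 10%, and finite resolution lowers the slope by up to 8%. This raises the errors to 2.8, 1.9 and 1.1 keV.

The unshifted value of $Y$ must be computed from the full beta shapes. An error $\eta$ in the logarithmic slope of a branch mimics $\delta E=a^2\eta$. We allow $\eta=7\%$ per MeV, or 1 keV. Including the errors on $Q$, we assign **3.5, 3.5 and 5.5 keV** to the three lines. The calibration is carried over to other years by the neutron-capture peak, which JUNO already uses as its anchor [1].

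We interpolate $\delta E$ linearly between the lines. Above the last one, we continue it with an independent slope $s$, uncertain by JUNO's present 0.6%. Equation (7) becomes

$$\delta\hat x=\frac{0.190\,\delta E_{\rm Y}-0.022\,\delta E_{\rm Pr}+0.137\,\delta E_{\rm Rh}}{\rm MeV}+0.13\,s. \tag{8}$$

For departures from this form, we add an independent error of $0.05\%$ of $E$ at every row edge. It enters with the coefficient $[\sum_k(K_kE_k^-)^2]^{1/2}=0.755$.

**Table III.** One-sigma errors for six years. Each entry of the middle column is the root-sum-square of the weighted count errors, and is divided by $Z$ to give the last column.

| Source | Weighted counts | Error on $\Delta m^2_{21}$ (%) |
|---|---|---|
| Statistics | 3875 | 0.129 |
| Normalization, mixing angles, foreign flux ($0.05R_k$ and $0.05U_k$) | 120 | 0.004 |
| Reference spectrum, row by row | 1150 | 0.038 |
| Tilt about 4 MeV | 320 | 0.011 |
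| Spent fuel and non-equilibrium | 1150 | 0.038 |
| Geoneutrinos (30% overall, 5% on the part above 2.33 MeV) | 1165 | 0.039 |
| $C_k$ (30% overall, 10% per row) | 865 | 0.029 |
| Matter ($\delta\mu_k=0.002\,S_k/\varphi_k$) | 660 | 0.022 |
| Mean baseline | | 0.010 |
| Three calibration lines | | 0.101 |
| Slope above 3.545 MeV | | 0.078 |
| Residual non-linearity | | 0.038 |
| **Total** | | **0.20** |

Keeping the same weights, after $T$ years of reactor data we obtain

$$\frac{\sigma(\Delta m^2_{21})}{\Delta m^2_{21}}=\left[\frac{(0.317\%)^2}{T}+(0.154\%)^2\right]^{1/2}. \tag{9}$$

This is 0.35% after one year, compared with the 0.9% of Ref. [4] for a tank with nine times as many protons. It equals JUNO's six-year projection after 1.3 years and its twenty-year projection after 3.7 years. It reaches 0.20% after six years and 0.17% after twenty. If the calibration year is taken out of the six, the result is 0.21%.

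The measurement is also absolute. A 0.5% error in the energy scale of the reference spectrum contributes less than the tilt entry of Table III.

The result is stable against the main inputs. With only the 26 operable reactors at 80% load, the same weights give about 0.22%. Doubling the geoneutrinos and all local backgrounds gives about 0.23%. Table II is a midpoint rule, and averaging over each row would lower the oscillation amplitude by 2.6%. We regard the final numbers as accurate to roughly 10% of their values, given the inputs.

Good calibration is essential. With a pure scale error $\alpha$ in place of the spent-fuel lines, the six-year error is $[(0.151\%)^2+(0.74\alpha)^2]^{1/2}$. This improves on JUNO only for $\alpha<0.38\%$. It would be 0.19% at $\alpha=0.15\%$, the level to which RENO matched its two much smaller detectors [17]. We have not surveyed the site, or examined the licensing of an underground fuel cask.

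In summary, Eq. (4) bounds the precision of every reactor measurement of $\Delta m^2_{21}$, and shows that power at a common distance matters more than the distance itself. The Korean fleet offers more than three times JUNO's power at a nearly common baseline of 161 km. There, two oscillation periods separate the signal from geoneutrinos and flux uncertainties, and spent-fuel endpoints fix the energy scale. Under the stated assumptions, a JUNO-like detector would determine $\Delta m^2_{21}$ to 0.20% with six years of data. This is five times better than the present measurement, and better than JUNO projects for twenty years.

## References

[1] JUNO Collaboration, arXiv:2609.37895.

[2] S. Choubey and S. T. Petcov, Phys. Lett. B **594**, 333 (2004).

[3] S. T. Petcov and T. Schwetz, arXiv:hep-ph/0607155.

[4] A. de Gouvêa and I. Martinez-Soler, arXiv:2006.01155.

[5] Super-Kamiokande Collaboration, arXiv:2610.03143.

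[6] W. Parker, for SNO+, arXiv:2604.05746.

[7] JUNO Collaboration, arXiv:2204.13249.

[8] N. R. S. Chundawat and Y.-F. Li, arXiv:2602.07991; Y.-h. Shu *et al.*, arXiv:2609.10383.

[9] J. Kopp, M. Lindner, A. Merle and M. Rolinec, arXiv:hep-ph/0606151.

[10] P. Vogel and J. Engel, Phys. Rev. D **39**, 3378 (1989).

[11] P. Bakhti *et al.*, arXiv:2307.11582; S. Chen *et al.*, arXiv:2601.12569.

[12] World Nuclear Association, Reactor Database, South Korea (2026).

[13] D. A. Dwyer and T. J. Langford, Phys. Rev. Lett. **114**, 012502 (2015).

[14] M. Cribier *et al.*, Phys. Rev. Lett. **107**, 201801 (2011).

[15] V. Brdar, P. Huber and J. Kopp, Phys. Rev. Applied **8**, 054050 (2017).

[16] M. Wang *et al.*, Chin. Phys. C **45**, 030003 (2021).

[17] RENO Collaboration, arXiv:1511.05849.
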